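\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\weakto}{\rightharpoonup}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Conley index continuation without dissipativeness]
{Averaging and Conley index continuation in parabolic equations without dissipativeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semilinear parabolic systems on $\R^N$ whose coefficients oscillate rapidly in time. We prove that an isolated invariant set of the averaged equation continues to the non-autonomous equation whenever its Conley index is defined in the sense of Rybakowski. No dissipativeness condition is imposed, the nonlinearity may have critical Sobolev growth, and the time dependence need only be measurable and have a uniform mean. The main point is that admissibility near a compact invariant set is automatically stable under such perturbations. A nontrivial index yields bounded solutions, and recurrent ones if the coefficients are recurrent. We close with an almost-periodic scalar equation which has nontrivial index and yet has no almost-periodic, or even almost-automorphic, solution at any frequency.
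\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations
\begin{equation}\label{osc}
u_t-\sum_{i,j=1}^N\partial_i\big(a_{ij}(\omega t,x)\partial_ju\big)=F(\omega t,x,u),
\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $u$ takes values in $\R^m$ and the frequency $\omega$ is large. Replacing the coefficients by their time means, one obtains the averaged equation
\begin{equation}\label{aver}
u_t-\sum_{i,j=1}^N\partial_i\big(\bar a_{ij}(x)\partial_ju\big)=\bar F(x,u),
\end{equation}
which generates a local semiflow $\pi$ in $H^1(\R^N)$. We ask which invariant sets of $\pi$ survive in (\ref{osc}).

For hyperbolic equilibria the answer goes back to Bogolyubov \cite{BM}; see \cite{HL} for infinite dimensions. Global attractors of equations on $\R^N$ were treated by Antoci and Prizzi \cite{AP}. For general isolated invariant sets the natural tool is the Conley index, which Ward \cite{Ward} applied to the averaging of ordinary differential equations.

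The result we start from is due to Prizzi \cite[Theorem 4.5]{P05}. He proved that an isolated invariant set of $\pi$ with nontrivial index continues, for large $\omega$, to the skew-product semiflow of (\ref{osc}). In his theorem the equation is scalar, the $a_{ij}$ do not depend on $x$, the time dependence is almost-periodic and H\"older continuous, and $F$ grows at most like $|u|^{N/(N-2)}$. Above all, $F$ has to satisfy, for all values of its arguments, the dissipativeness condition
\begin{equation}\label{diss}
F(\tau,x,u)u\le-\nu|u|^2+b(\tau,x)|u|^{q_0}+c(\tau,x).
\end{equation}
Here $\nu>0$, $q_0\geq2$ is subcritical, and $b$, $c$ are almost-periodic with values in $L^r(\R^N)$, for a suitable $r<\infty$, and in $L^1(\R^N)$ respectively. If the $a_{ij}$ are Lipschitz continuous, he also obtains recurrent solutions \cite[Theorem 5.5]{P05}.

Several related results have appeared since. \'Cwiszewski and {\L}ukasiak proved further averaging principles and used averaging to find periodic solutions on $\R^N$ \cite{CL1,CL2}. Kell \cite{Kell} studied the continuation of local attractors under non-autonomous perturbations. J\"anig \cite{J} developed a non-autonomous Conley index and obtained the persistence of Morse sets and of connections between them, for uniformly small perturbations on bounded domains. Wang, Yang and Duan \cite{WYD} extended Birkhoff's recurrence theorem to semiflows, thereby avoiding backward uniqueness. As far as we know, the continuation theorem on $\R^N$ has not been proved without a structural condition such as (\ref{diss}).

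Our aim is to show that no such condition is needed: \emph{if the index of an isolated invariant set $K$ of $\pi$ is defined, then $K$ continues to (\ref{osc}) for all large $\omega$; if the index is nontrivial, then (\ref{osc}) has a full solution near $K$} (Theorems \ref{main} and \ref{fast}). We prove this for systems, in every dimension, with $x$-dependent diffusion, and for all growth exponents up to and including $(N+2)/(N-2)$, the usual limit for well-posedness in $H^1$. The time dependence is merely measurable, and almost-periodicity is replaced by the existence of a uniform mean.

Let us recall what it means for the index to be defined \cite{Ryb}. A closed set $B$ is an isolating neighborhood if the largest invariant set $K\subset B$ lies in the interior of $B$. In a space which is not locally compact one also requires $B$ to be \emph{strongly admissible}, an asymptotic compactness property recalled in Section 3. The index $h(\pi,K)$ is then the homotopy type of the pointed space obtained from an isolating block by collapsing its exit set. It is invariant under admissible deformations, and it equals the homotopy type $\underline0$ of a point when $K$ is empty.

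The difficulty is that admissibility is a qualitative property of one semiflow, and there is no evident reason why it should pass to nearby ones. In \cite{P03,P05} it is derived from (\ref{diss}) by the tail estimates of Wang \cite{Wang}. We argue differently. Small disturbances of a solution which are far apart from each other evolve almost independently, and the squares of their norms add up. If arbitrarily small disturbances near spatial infinity decayed too slowly, we could superpose many of them and obtain a disturbance of fixed size which decays too slowly. This would contradict admissibility. Hence admissibility implies a contraction estimate at infinity which is uniform over all small amplitudes, and such an estimate survives averaging. The argument also characterizes admissibility (Theorem \ref{criterion}): when the equation has a symmetric linearization at $u=0$, admissibility amounts to the positivity of the essential spectrum.

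In the last section we obtain recurrent solutions, and we show that the conclusion cannot be strengthened in the way that Bogolyubov's theorem would suggest. Even under all the hypotheses of \cite{P05}, equation (\ref{osc}) may have no almost-automorphic solution, and hence no almost-periodic one, for any $\omega>0$ (Theorem \ref{noaa}).

\section{The process and its dependence on the symbol}

We fix integers $N,m\ge1$, a constant $L\ge1$, and an exponent $p$ with
$$1<p<\infty,\qquad (N-2)p\le N+2 .$$
All constants may depend on $N,m,L,p$. We write $L^2$, $H^1$, \dots\ for spaces of functions from $\R^N$ to $\R^m$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. We split the nonlinearity as $F=f+g$ with $g=F(\cdot,\cdot,0)$. A \emph{symbol} is a triple $\sigma=(a,f,g)$ of Borel maps such that:
\begin{itemize}
\item[\bf(H1)] {\it $a(t,x)$ is a real symmetric $N\times N$ matrix with eigenvalues in $[L^{-1},L]$, and $|a(t,x)-a(t,x')|\le L|x-x'|$;}
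\item[\bf(H2)] {\it $f(t,x,0)=0$ and
$$|f(t,x,u)-f(t,x,v)|\le L(1+|u|^{p-1}+|v|^{p-1})|u-v|;$$}
\item[\bf(H3)] {\it $g\colon\R\to L^2$ satisfies $\|g(t)\|_{L^2}\le L$ for all $t$.}
\end{itemize}
The symbols form a convex set $\cS$. With $\sigma$ we associate the equation
\begin{equation}\label{eq}
u_t=\cF_\sigma(t,u):=\dv(a(t,\cdot)\nabla u)+f(t,\cdot,u)+g(t),
\end{equation}
and the \emph{homogeneous} symbol $\sigma^0:=(a,f,0)$.

For a time-independent triple put
$$|(a,f,g)|_*:=\sup_x|a(x)|+\sup_{x,\ u\ne0}\frac{|f(x,u)|}{|u|+|u|^p}+\|g\|_{L^2},$$
so that $|\sigma(t)|_*\le3L$ for $\sigma\in\cS$. For a compact interval $I$ let
$$\|\sigma-\sigma'\|_I:=\sup_{J\subset I}\Big|\int_J(\sigma(t)-\sigma'(t))\,dt\Big|_*,$$
where $J$ runs over intervals, and $a$ and $f$ are integrated pointwise. We identify two symbols if all these quantities vanish; they then have the same solutions. We make $\cS$ a metric space in which $\sigma_n\to\sigma$ means $\|\sigma_n-\sigma\|_I\to0$ for every $I$. Integral topologies of this kind are familiar for ordinary differential equations \cite{Art,LNO}. The translations $\vartheta_s\sigma:=\sigma(\cdot+s)$ form a continuous flow on $\cS$, since $\|\vartheta_s\sigma-\sigma\|_I\le6L|s|$.

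Put $q:=4p/(p+1)$. By the Sobolev embeddings and interpolation,
\begin{equation}\label{sob}
\begin{gathered}
\|y\|_{L^{p+1}}\le C\|y\|_{H^1},\qquad
\|y\|_{L^{2p}}^p\le C\|y\|_{H^1}^{p-1}\|y\|_{H^2},\\
\|y\|_{L^q}^q\le C\|y\|_{L^2}^{q-2}\|y\|_{H^1}^2 .
\end{gathered}
\end{equation}
For a compact interval $I$ let $Z(I):=L^2(I,H^2)\cap H^1(I,L^2)\subset C(I,H^1)$. We denote the norm of $L^r(I\times\R^N)$ by $\|\cdot\|_{r,I}$, and set
\begin{align*}
\|u\|_{Z(I)}&:=\sup_{t\in I}\|u(t)\|_{H^1}+\|u\|_{L^2(I,H^2)}+\|u_t\|_{2,I},\\
\|u\|_{E(I)}&:=\sup_{t\in I}\|u(t)\|_{L^2}+\|u\|_{L^2(I,H^1)} .
\end{align*}
By (\ref{sob}), $\|u\|_{2p,I}\le C\|u\|_{Z(I)}$ and $\|u\|_{q,I}\le C\|u\|_{E(I)}$, with $C$ independent of $I$. Hence H\"older's inequality gives, for $w=u-v$,
\begin{align}
\|f(u)-f(v)\|_{2,I}&\le C\big(|I|^{1/2}+\|u\|_{2p,I}^{p-1}+\|v\|_{2p,I}^{p-1}\big)\|w\|_{Z(I)},\label{nl1}\\
\int_I|\langle f(u)-f(v),w\rangle|&\le C\big(|I|+\|u\|_{2p,I}^{p-1}+\|v\|_{2p,I}^{p-1}\big)\|w\|_{E(I)}^2 .\label{nl2}
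\end{align}
Here and below $f(u)$ stands for $f(t,x,u(t,x))$.

If $I=[s,s']$ has length at most $1$, the linear problem $w_t-\dv(a\nabla w)=e$, $w(s)=y$, has a unique solution in $Z(I)$ for all $y\in H^1$ and $e\in L^2(I,L^2)$, and
\begin{equation}\label{lin}
\|w\|_{Z(I)}\le M(\|y\|_{H^1}+\|e\|_{2,I})
\end{equation}
with $M$ independent of $a$ and $I$. To obtain the estimate, multiply by $w-\Delta w$, use
$$\langle\dv(a\nabla w),\Delta w\rangle=\sum_k\langle\partial_k(a\nabla w),\nabla\partial_kw\rangle
\ge L^{-1}\|D^2w\|_{L^2}^2-C\|\nabla w\|_{L^2}\|D^2w\|_{L^2},$$
and apply Gronwall's lemma. Existence follows by the method of continuity, starting from the heat equation.

A \emph{$\sigma$-solution} on an interval is a function which satisfies (\ref{eq}) and belongs to $Z(I)$ for every compact subinterval $I$. It is \emph{full} if it is defined on $\R$. The next lemma uses the subdivision argument that is customary for equations with critical growth.

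\begin{lem}\label{stab}
For all $T,\Lambda>0$ there are $C,\kappa>0$ with the following properties. Let $\sigma\in\cS$, let $I=[s,s']$ have length at most $T$, let $v\in Z(I)$ satisfy $\|v\|_{2p,I}\le\Lambda$, and put $e:=v_t-\cF_\sigma(t,v)$.
\begin{enumerate}
\item If $u$ is a $\sigma$-solution on $I$ with $\|u\|_{2p,I}\le\Lambda$, then $w:=u-v$ satisfies
\begin{align}
\|w\|_{Z(I)}&\le C(\|w(s)\|_{H^1}+\|e\|_{2,I}),\label{a}\\
\|w\|_{E(I)}^2&\le C\Big(\|w(s)\|_{L^2}^2+\sup_{t\in I}\Big|\int_s^t\langle e,w\rangle\Big|\Big),\label{b}\\
\|w(t)\|_{H^1}&\le C\big(\eta^{-1/2}\|w\|_{E(I)}+\|e\|_{2,[t-\eta,t]}\big),\label{c}
\end{align}
the last for $t\in I$ and $0<\eta\le t-s$.
\item If $y\in H^1$ and $\|y-v(s)\|_{H^1}+\|e\|_{2,I}\le\kappa$, then there is a $\sigma$-solution $u$ on $I$ with $u(s)=y$, and $w:=u-v$ satisfies (\ref{a}).
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $\gamma\in(0,1)$, depending only on $N,m,L,p$. Divide $I$ into intervals $J$ such that $|J|$, $\|v\|_{2p,J}$ and, in part (1), $\|u\|_{2p,J}$ are at most $\gamma$. Their number can be bounded in terms of $T$ and $\Lambda$. Let $s_J$ be the left endpoint of $J$. The equation for $w$ is
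\begin{equation}\label{diffeq}
w_t-\dv(a\nabla w)=f(v+w)-f(v)-e .
\end{equation}

(1) By (\ref{nl1}) and (\ref{lin}),
$$\|w\|_{Z(J)}\le M(\|w(s_J)\|_{H^1}+\|e\|_{2,J})+\tfrac12\|w\|_{Z(J)}.$$
Absorbing the last term and iterating over the intervals $J$, we get (\ref{a}). Multiplying (\ref{diffeq}) by $w$ and using (\ref{nl2}), we obtain
$$\|w\|_{E(J)}^2\le C\Big(\|w(s_J)\|_{L^2}^2+\sup_{t\in I}\Big|\int_s^t\langle e,w\rangle\Big|\Big)+\tfrac12\|w\|_{E(J)}^2,$$
which gives (\ref{b}) in the same way. For (\ref{c}), choose $t'\in[t-\eta,t)$ with $\|w(t')\|_{H^1}\le\eta^{-1/2}\|w\|_{E(I)}$ and apply (\ref{a}) on $[t',t]$.

(2) Given $w(s_J)$, regard (\ref{diffeq}) as a fixed point problem in $Z(J)$. By (\ref{nl1}) and (\ref{lin}), the corresponding map has Lipschitz constant $1/2$ on the ball of radius $\gamma$. It therefore has a fixed point of norm at most $2M(\|w(s_J)\|_{H^1}+\|e\|_{2,J})$, provided this number does not exceed $\gamma$. If $\kappa$ is small, the proviso holds on all the intervals $J$ in turn.
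\end{proof}

In particular, solutions are determined by their initial values. We write $\Pi^\sigma(t,s)y$ for the value at time $t$ of the $\sigma$-solution with $u(s)=y$. Taking $v=0$ in part (2), we find for each $T$ constants $r(T),C(T)>0$ such that, for every $\sigma\in\cS$, the $\sigma^0$-solution $u$ with $u(s)=y$ exists on $[s,s+T]$ and
\begin{equation}\label{small}
\|u\|_{Z([s,s+T])}\le C(T)\|y\|_{H^1},\qquad\text{whenever }\|y\|_{H^1}\le r(T).
\end{equation}

\begin{cor}\label{local}
Let $Q\subset H^1$ be compact. There are $\rho,T_0,\Lambda,C_1>0$ such that, for all $\sigma\in\cS$, $s\in\R$ and $y$ with $\dist(y,Q)\le\rho$, the $\sigma$-solution with $u(s)=y$ exists on $[s,s+T_0]$ and has $Z$-norm at most $\Lambda$ there. For any two such points $y,y'$,
\begin{equation}\label{smooth}
\|\Pi^\sigma(s+T_0,s)y-\Pi^\sigma(s+T_0,s)y'\|_{H^1}\le C_1\|y-y'\|_{L^2}.
\end{equation}
\end{cor}

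\begin{proof}
Let $\kappa$ correspond to $T=\Lambda=1$ in Lemma \ref{stab}, and put $\rho:=\kappa/4$. Cover $Q$ by finitely many balls of radius $\rho$ with centers $y_i\in H^2$. On intervals of sufficiently small length $T_0\le 1$, the constant functions $v\equiv y_i$ satisfy $\|v\|_{2p,I}\le1$ and $\|e\|_{2,I}\le\kappa/2$, for every $\sigma$. Now apply Lemma \ref{stab}(2). Estimate (\ref{smooth}) follows from (\ref{b}) and (\ref{c}) with $e=0$.
\end{proof}

Thus a solution cannot blow up while it stays within distance $\rho$ of $Q$. If it stays there during an interval of length $T$, its $Z$-norm on that interval is bounded in terms of $Q$ and $T$.

We come to the averaging estimate. It will be essential that, for homogeneous symbols, the error is small \emph{relative} to the size of the solutions.

\begin{lem}\label{avg}
Let $u$ be a $\sigma$-solution and $v$ a $\sigma'$-solution on $I=[s,s']$, where $|I|\le T$. Assume that $\|u\|_{Z(I)},\|v\|_{Z(I)}\le R\le\Lambda$ and $\|\sigma-\sigma'\|_I\le\epsilon$, with $0<\epsilon\le1$. Then
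$$\|u-v\|_{E(I)}\le C\big(\|u(s)-v(s)\|_{L^2}+\epsilon^{1/6}(\theta+R)\big),$$
where $\theta=0$ if both symbols are homogeneous, $\theta=1$ otherwise, and $C$ depends only on $T$ and $\Lambda$.
\end{lem}

\begin{proof}
Put $w:=u-v$ and $D(t,y):=\cF_{\sigma'}(t,y)-\cF_\sigma(t,y)$, so that $e=D(t,v)$ in Lemma \ref{stab}. Since $H^1\subset L^{p+1}$ and $L^{(p+1)/p}\subset H^{-1}$, we have, for $y,y'$ in the ball of radius $\Lambda$ of $H^1$ and for intervals $J\subset I$,
\begin{gather*}
\|D(t,y)-D(t,y')\|_{H^{-1}}\le C\|y-y'\|_{H^1},\qquad
\|D(t,y)\|_{H^{-1}}\le C(\theta+\|y\|_{H^1}),\\
\Big\|\int_JD(t,y)\,dt\Big\|_{H^{-1}}\le C\epsilon(\theta+\|y\|_{H^1}).
\end{gather*}
Fix $t\in I$ and divide $[s,t]$ into $k$ equal intervals. Let $v^\sharp$ and $w^\sharp$ be the step functions formed by the means of $v$ and $w$ over these intervals. On $[s,t]$ we have $\|v-v^\sharp\|_{L^2(L^2)}\le CR/k$ and $\|v-v^\sharp\|_{L^2(H^2)}\le2R$. By interpolation $\|v-v^\sharp\|_{L^2(H^1)}\le CRk^{-1/2}$, and the same holds for $w$. Write
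$$\langle D(\cdot,v),w\rangle=\langle D(\cdot,v)-D(\cdot,v^\sharp),w\rangle+\langle D(\cdot,v^\sharp),w-w^\sharp\rangle+\langle D(\cdot,v^\sharp),w^\sharp\rangle .$$
Applying the three bounds on $D$ to the three terms, we get
$$\Big|\int_s^t\langle e,w\rangle\Big|\le C(k^{-1/2}+k\epsilon)(\theta+R)R .$$
Take $k:=\lceil\epsilon^{-2/3}\rceil$ and use (\ref{b}).
\end{proof}

\begin{lem}\label{cont}
Let $\sigma_n\to\sigma$ in $\cS$ and let $u$ be a $\sigma$-solution on $I=[s,s']$.
\begin{enumerate}
\item If $u_n$ are $\sigma_n$-solutions, bounded in $Z(I)$, and $u_n(s)\to u(s)$ in $L^2$, then $u_n\to u$ in $H^1$, uniformly on compact subsets of $(s,s']$.
\item If $y_n\to u(s)$ in $H^1$, then for large $n$ the $\sigma_n$-solution with $u_n(s)=y_n$ exists on $I$, and $u_n\to u$ in $C(I,H^1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{avg}, $\|u_n-u\|_{E(I)}\to0$. The functions $e_n:=u_t-\cF_{\sigma_n}(t,u)$ satisfy
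$$\|e_n(t)\|_{L^2}\le C(1+\|u(t)\|_{H^2}+\|u(t)\|_{L^{2p}}^p),$$
and the right-hand side is a fixed element of $L^2(I)$. So the norm of $e_n$ over intervals of length $\eta$ tends to $0$ with $\eta$, uniformly in $n$. Use (\ref{c}), letting first $n\to\infty$ and then $\eta\to0$.

(2) Apply Corollary \ref{local} with $Q=u(I)$. On $I\cap[s,s+T_0]$ the $u_n$ exist for large $n$ and are bounded in $Z$. They converge uniformly there, by part (1) together with (\ref{a}) on $[s,s+\eta]$. Finitely many such steps cover $I$.
\end{proof}

The second part of the next lemma is a splitting property in the spirit of Brezis and Lieb \cite{BL}. The symbol $\weakto$ always denotes weak convergence in $H^1$.

\begin{lem}\label{split}
Let $u$ be a $\sigma$-solution on $I=[s,s']$.
\begin{enumerate}
\item If $u_n$ are $\sigma$-solutions, bounded in $Z(I)$, and $u_n(s)\weakto u(s)$, then $u_n(t)\weakto u(t)$ for every $t\in I$, and $u_n\to u$ in $L^2_{\rm loc}(I\times\R^N)$.
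\item Let $v_n$ be $\sigma^0$-solutions, bounded in $Z(I)$, with $v_n(s)\weakto0$. Then for large $n$ the $\sigma$-solution with $u_n(s)=u(s)+v_n(s)$ exists on $I$, and $\|u_n-u-v_n\|_{Z(I)}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every subsequence has a further subsequence which converges weakly in $Z(I)$ and, by Rellich's theorem, in $L^2_{\rm loc}$ and almost everywhere. Call the limit $\tilde u$. The functions $f(u_n)$ are bounded in $L^2(I\times\R^N)$, so they converge weakly to $f(\tilde u)$ along this subsequence. Evaluation at a time $t$ is a bounded linear map from $Z(I)$ to $H^1$, hence weakly continuous. Thus $\tilde u$ is a $\sigma$-solution with $\tilde u(s)=u(s)$, and so $\tilde u=u$.

(2) By part (1), $v_n\to0$ in $L^2_{\rm loc}$. By dominated convergence, $\mu_n:=\min(|u|,|v_n|)$ tends to $0$ in $L^2(I\times\R^N)$ and in $L^{2p}(I\times\R^N)$. We have
$$e_n:=(u+v_n)_t-\cF_\sigma(t,u+v_n)=f(u)+f(v_n)-f(u+v_n).$$
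By {\bf(H2)}, $|e_n|\le C(1+|u|^{p-1}+|v_n|^{p-1})\mu_n$. H\"older's inequality gives $\|e_n\|_{2,I}\to0$, and Lemma \ref{stab}(2) applies with $v=u+v_n$.
\end{proof}

From now on we fix a time-independent symbol $\bar\sigma=(\bar a,\bar f,\bar g)\in\cS$. We denote by $\pi$ and $\pi^0$ the local semiflows in $H^1$ generated by $\bar\sigma$ and $\bar\sigma^0$. The perturbations we allow are the elements of
$$\cS_\epsilon:=\{\sigma\in\cS\mid\|\sigma-\bar\sigma\|_{[s,s+1]}\le\epsilon\text{ for all }s\in\R\}.$$
This set is closed, convex and translation invariant.

Let $\Sigma\subset\cS$ be nonempty, compact and translation invariant. For $\lambda\in[0,1]$ put $\sigma_\lambda:=\lambda\sigma+(1-\lambda)\bar\sigma$ and
$$P_\lambda(t)(\sigma,y):=(\vartheta_t\sigma,\Pi^{\sigma_\lambda}(t,0)y),\qquad(\sigma,y)\in\Sigma\times H^1 .$$
By Corollary \ref{local} and Lemma \ref{cont}(2), this map has an open domain and is jointly continuous in $(\lambda,t,\sigma,y)$. So each $P_\lambda$ is a local semiflow, and $P_{\lambda_n}\to P_\lambda$ in the sense of \cite{Ryb} when $\lambda_n\to\lambda$. The semiflow $P_1$ is the skew-product semiflow \cite{Sell} of the equations with symbols in $\Sigma$, while $P_0=\vartheta\times\pi$.

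\section{The stability of admissibility}

\begin{defn}[Rybakowski \cite{Ryb}]
Let $\pi_n$ be local semiflows in a metric space. A closed set $B$ is {\rm $\{\pi_n\}$-admissible} if $(\pi_n(t_n)x_n)$ has a convergent subsequence whenever $t_n\to\infty$ and $\pi_n([0,t_n])x_n\subset B$ for all $n$. For a constant sequence of semiflows we just say {\rm admissible}. An admissible set is {\rm strongly admissible} if no solution blows up in finite time while staying in it.
\end{defn}

In this section $K\subset H^1$ is a nonempty compact $\pi$-invariant set, that is, a compact union of full orbits. We put
$$B_\delta:=\{y\in H^1\mid\dist(y,K)\le\delta\},$$
and we let $\rho,T_0,C_1$ be given by Corollary \ref{local} for $Q=K\cup\{0\}$. Since $B_\delta$ is the sum of a compact set and a closed ball,
\begin{equation}\label{weakB}
y_n\in B_\delta,\ y_n\weakto y\quad\Longrightarrow\quad y\in B_\delta,\ \ \limsup\|y_n-y\|_{H^1}\le2\delta .
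\end{equation}

Consider the following contraction property. It involves only $\bar\sigma$, and does not refer to $K$.
\begin{itemize}
\item[\bf(C)] {\it For every $\eta>0$ there are $T,r>0$ such that $\pi^0(T)$ is defined on the ball $\|y\|_{H^1}\le r$, and
$$\limsup\|\pi^0(T)y_n\|_{H^1}\le\eta\limsup\|y_n\|_{H^1}$$
for every sequence in this ball with $y_n\weakto0$.}
\end{itemize}

\begin{prop}\label{key}
If $K$ has a $\pi$-admissible neighborhood, then {\bf(C)} holds.
\end{prop}

\begin{proof}
In this proof $\|\cdot\|$ is the Hilbert norm of $H^1$. Decreasing $\rho$, we may assume that $B_\rho$ is admissible. Call a sequence of $\bar\sigma^0$-solutions $v_n$ on $[0,T]$ \emph{small} if $v_n(0)\weakto0$ and $\|v_n(t)\|\le\rho/2$ for all $n$ and $t$. A small sequence is bounded in $Z([0,T])$, and $v_n(T)\weakto0$ by Lemma \ref{split}(1).

\smallskip
\emph{Step 1. For every $\gamma>0$ there is $T(\gamma)>0$ such that every small sequence on $[0,T]$ with $T\ge T(\gamma)$ satisfies $\limsup\|v_n(T)\|\le\gamma$.}

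Otherwise there are $T_j\to\infty$ and small sequences $(v^j_n)_n$ on $[0,T_j]$ with $\|v^j_n(T_j)\|>\gamma$ for all $n$. Fix a full solution $z$ of $\pi$ in $K$ and an orthonormal basis $(\varphi_i)$ of $H^1$. By Lemma \ref{split}(2), for each $j$ we can choose $n=n(j)$ and a solution $u^j$ of $\pi$ on $[0,T_j]$ such that
$$\sup_{0\le t\le T_j}\|u^j(t)-z(t-T_j)-v^j_n(t)\|\le\min(\rho/2,1/j)$$
and $|(v^j_n(T_j),\varphi_i)_{H^1}|\le1/j$ for $i\le j$. Then $u^j$ stays in $B_\rho$, $u^j(T_j)\weakto z(0)$, and $\liminf\|u^j(T_j)-z(0)\|\ge\gamma$. So $(u^j(T_j))$ has no convergent subsequence, contrary to admissibility.

\smallskip
\emph{Step 2. There is $r_0>0$ with the following property. For every $\eta>0$ there is $T>0$ such that, if $y_n\weakto0$ and $\|y_n\|\le r_0$, then $\pi^0(T)y_n$ is defined for large $n$ and}
\begin{equation}\label{fixedsize}
\limsup\|\pi^0(T)y_n\|\le\eta r_0/2 .
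\end{equation}

By (\ref{small}), choose $\gamma$ so that solutions of $\pi^0$ with initial norm at most $2\gamma$ have norm at most $\rho/2$ on $[0,1]$. Then choose $r_0$ so that those with initial norm at most $r_0$ have norm at most $\rho/2$ on $[0,T(\gamma)]$. Step 1 and induction on $j=0,1,\dots$ show that the solutions $\pi^0(\cdot)y_n$ form a small sequence on $[0,T(\gamma)+j]$, once finitely many of them are discarded. Take $T:=T(\gamma)+j$ with $j$ so large that $T\ge T(\eta r_0/2)$, and apply Step 1 again.

\smallskip
\emph{Step 3. Superposition.}
Given $\eta$, take $T$ from Step 2, and put $\Phi:=\pi^0(T)$ and $r:=\min(r_0/2,r(T))$. Let $y_n\weakto0$ with $\|y_n\|\le r$. Passing to a subsequence, we may assume that $\|y_n\|\to d$ and $\|\Phi y_n\|\to d'$, and we have to prove that $d'\le\eta d$. If $d=0$, this follows from (\ref{small}). So let $d>0$.

We claim that for each $k\ge1$ there is a sequence $(y^k_n)_n$ in the domain of $\Phi$ with
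$$y^k_n\weakto0,\qquad\|y^k_n\|^2\to kd^2,\qquad\|\Phi y^k_n\|^2\to kd'^2 .$$
For $k=1$ take $y^1_n:=y_n$. Suppose that $(y^k_n)_n$ has been found. Fix $n$ and let $l\to\infty$. By Lemma \ref{split} with $\sigma=\bar\sigma^0$, we have $\Phi y_l\weakto0$, the point $\Phi(y^k_n+y_l)$ is defined for large $l$, and
$$\|\Phi(y^k_n+y_l)-\Phi y^k_n-\Phi y_l\|\to0 .$$
Consequently
$$\|y^k_n+y_l\|^2\to\|y^k_n\|^2+d^2,\qquad\|\Phi(y^k_n+y_l)\|^2\to\|\Phi y^k_n\|^2+d'^2 .$$
The claim for $k+1$ follows on setting $y^{k+1}_n:=y^k_n+y_{l(n)}$, with $l(n)\ge n$ large enough.

Since $0<d^2\le r_0^2/4$, there is a $k$ with $r_0^2/4\le kd^2\le r_0^2/2$. For this $k$ we have $\|y_n^k\|\le r_0$ for large $n$, so (\ref{fixedsize}) applies. It gives $\sqrt k\,d'\le\eta r_0/2\le\eta\sqrt k\,d$.
\end{proof}

We now carry {\bf(C)} over to the perturbed equations. For a bounded sequence $(y_n)$ in $H^1$, let $\chi(y_n)$ be the supremum of the numbers $\limsup_j\|y_{n_j}-y\|_{L^2}$, taken over all weakly convergent subsequences $y_{n_j}\weakto y$. This quantity vanishes exactly when $(y_n)$ is precompact in $L^2$. It does not change if finitely many terms are discarded, or if we add a sequence which is bounded in $H^1$ and tends to $0$ in $L^2$.

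\begin{prop}\label{contract}
Assume {\bf(C)}. There are $T_*,\epsilon_0>0$ and $\delta_0\in(0,\rho]$ such that the following holds for all $\sigma\in\cS_{\epsilon_0}$ and $s\in\R$. Every $\sigma$-solution with $u(s)\in B_{\delta_0}$ exists and stays in $B_\rho$ on $[s,s+T_*]$, and
$$\chi\big(\Pi^\sigma(s+T_*,s)y_n\big)\le\tfrac12\chi(y_n)$$
for every sequence $(y_n)$ in $B_{\delta_0}$.
\end{prop}

\begin{proof}
By translation invariance we may take $s=0$. Let $T,r$ be given by {\bf(C)} for $\eta:=1/(4C_1)$. We may assume that $r\le r(T)$. Put $T_*:=T_0+T$.

The first assertion holds if $\delta_0$ and $\epsilon_0$ are small. Otherwise it would fail for some $\sigma_n\in\cS_{1/n}$ and initial values $y_n\in B_{1/n}$. But $\sigma_n\to\bar\sigma$ and a subsequence of $(y_n)$ converges to a point of $K$, so this would contradict Lemma \ref{cont}(2). We also require $3C_1\delta_0\le r$ and $(T+1)\epsilon_0\le1$. One more restriction on $\epsilon_0$ is made below.

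Let $y_n\in B_{\delta_0}$, $y_n\weakto y$ and $\|y_n-y\|_{L^2}\to d$. By (\ref{weakB}), $y\in B_{\delta_0}$ and $d\le2\delta_0$. Let $u_n$ and $u$ be the $\sigma$-solutions with initial values $y_n$ and $y$. They are bounded in $Z([0,T_*])$, so $u_n(t)\weakto u(t)$ for all $t$. By passing to subsequences, we see that it suffices to prove
\begin{equation}\label{half}
\limsup\|u_n(T_*)-u(T_*)\|_{L^2}\le d/2 .
\end{equation}

Put $w_n:=u_n(T_0)-u(T_0)$. Then $w_n\weakto0$, and $\limsup\|w_n\|_{H^1}\le C_1d<r$ by (\ref{smooth}). For large $n$, let $v_n$ be the $\sigma^0$-solution on $[T_0,T_*]$ with $v_n(T_0)=w_n$; it exists by (\ref{small}). By Lemma \ref{split}(2),
$$\|u_n(T_*)-u(T_*)-v_n(T_*)\|_{H^1}\to0 .$$
Next, $\|\sigma^0-\bar\sigma^0\|_{[T_0,T_*]}\le(T+1)\epsilon_0$. So Lemma \ref{avg}, with $\theta=0$ and $R=C(T)\|w_n\|_{H^1}$, gives
$$\|v_n(T_*)-\pi^0(T)w_n\|_{L^2}\le C_2\epsilon_0^{1/6}\|w_n\|_{H^1},$$
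where $C_2$ depends only on $T$. Finally, $\limsup\|\pi^0(T)w_n\|_{H^1}\le d/4$ by {\bf(C)}. Hence (\ref{half}) holds as soon as $C_1C_2\epsilon_0^{1/6}\le1/4$.
\end{proof}

\begin{thm}\label{compact}
Assume {\bf(C)}, and let $\delta_0,\epsilon_0$ be as in Proposition \ref{contract}. Let $\sigma_n\to\sigma$ in $\cS_{\epsilon_0}$ and $t_n\to\infty$. If $u_n\colon[-t_n,0]\to B_{\delta_0}$ are $\sigma_n$-solutions, then $(u_n(0))$ has a subsequence which converges in $H^1$.
\end{thm}

\begin{proof}
Fix $t\le0$. For large $n$, compare $u_n$ on $[t-T_*,t]$ with the $\sigma$-solution which has the same value at time $t-T_*$. Both stay in $B_\rho$, so their $Z$-norms are bounded. By Lemma \ref{avg},
$$\|u_n(t)-\Pi^\sigma(t,t-T_*)u_n(t-T_*)\|_{L^2}\to0 .$$
Proposition \ref{contract} now gives $\chi(u_n(t))\le\frac12\chi(u_n(t-T_*))$. Since $\chi$ is bounded on sequences in $B_{\delta_0}$, iteration yields $\chi(u_n(t))=0$ for every $t\le0$.

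Along a subsequence, therefore, $u_n(-T_0)$ converges in $L^2$ to some $y$, and $y\in B_{\delta_0}$ by (\ref{weakB}). The $\sigma$-solution starting from $y$ exists on $[-T_0,0]$, and Lemma \ref{cont}(1) completes the proof.
\end{proof}

\begin{cor}\label{fulllimit}
Under the same assumptions, let $u_n\colon[-t_n,t_n]\to B_{\delta_0}$ be $\sigma_n$-solutions. Then a subsequence converges in $H^1$, locally uniformly on $\R$, to a full $\sigma$-solution.
\end{cor}

\begin{proof}
Apply Theorem \ref{compact} to translates of $u_n$. A diagonal argument gives a subsequence along which $u_n(kT_0)$ converges in $H^1$ for every $k\in\Z$. By Corollary \ref{local} and Lemma \ref{cont}(2), this subsequence converges uniformly to a $\sigma$-solution on each interval $[kT_0,(k+1)T_0]$.
\end{proof}

We can now say exactly when $K$ has an admissible neighborhood.

\begin{thm}\label{criterion}
A nonempty compact $\pi$-invariant set has a strongly admissible neighborhood if and only if {\bf(C)} holds. Suppose in addition that $\bar f(x,u)=V(x)u+o(|u|)$ as $u\to0$, uniformly in $x$, where $V(x)$ is a symmetric $m\times m$ matrix. Then {\bf(C)} holds if and only if the essential spectrum of the self-adjoint operator $\cA:=-\dv(\bar a\nabla\,\cdot\,)-V$ in $L^2$ is contained in $(0,\infty)$.
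\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{key}, Theorem \ref{compact} with $\sigma_n=\bar\sigma$, and Corollary \ref{local}.

For the second, note that $|V|\le L$, so $(\bar a,Vu,0)$ is a symbol. By (\ref{small}) and linearity, $v(t):=e^{-t\cA}y$ satisfies $\|v\|_{Z([0,T])}\le C(T)\|y\|_{H^1}$. For every $\gamma>0$ we have $|Vv-\bar f(v)|\le\gamma|v|+C_\gamma|v|^p$. Hence Lemma \ref{stab}(2) gives, for fixed $T$,
$$\|\pi^0(T)y-e^{-T\cA}y\|_{H^1}=o(\|y\|_{H^1})\qquad\text{as }\|y\|_{H^1}\to0 .$$
It follows that {\bf(C)} is equivalent to $\inf_{T>0}\nu(T)=0$, where
$$\nu(T):=\sup\big\{\limsup\|e^{-T\cA}y_n\|_{H^1}\ \big|\ y_n\weakto0,\ \|y_n\|_{H^1}\le1\big\}.$$
Let $\mu$ be the bottom of the essential spectrum of $\cA$. It is finite because the embedding $H^1\subset L^2$ is not compact. Replacing the norm of $H^1$ by the equivalent norm $\|(\cA+L+1)^{1/2}y\|_{L^2}$ changes $\nu(T)$ by a factor that is bounded above and below independently of $T$. In the new norm $\nu(T)=e^{-\mu T}$, by the spectral theorem and Weyl's criterion. So $\inf\nu=0$ exactly when $\mu>0$.
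\end{proof}

\section{Continuation of invariant sets and averaging}

In this section $K$ is a nonempty isolated invariant set of $\pi$ whose index is defined, that is, $K$ has a strongly admissible isolating neighborhood. Then $K$ is compact \cite[Theorem I-4.5]{Ryb}. By Proposition \ref{key}, condition {\bf(C)} holds, so all the results of Section 3 apply. We decrease $\delta_0$ so that $B_{\delta_0}$ is contained in the given isolating neighborhood.

We use two properties of the index. The \emph{continuation principle} \cite[Theorem I-12.2]{Ryb} concerns local semiflows $P_\lambda$, $\lambda\in[0,1]$, with a common strongly admissible isolating neighborhood $B$. Suppose that, whenever $\lambda_n\to\lambda$, one has $P_{\lambda_n}\to P_\lambda$ and $B$ is $\{P_{\lambda_n}\}$-admissible. Then the index of the largest $P_\lambda$-invariant set in $B$ does not depend on $\lambda$. The \emph{product formula} \cite[Theorem I-10.6]{Ryb} says that the index of a product of two isolated invariant sets is the smash product of their indices. We write $\Sigma^+$ for the homotopy type of $\Sigma$ with a disjoint base point added.

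\begin{lem}\label{near}
For every $\gamma>0$ there is $\epsilon\in(0,\epsilon_0]$ such that, for $\sigma\in\cS_\epsilon$, every full $\sigma$-solution in $B_{\delta_0}$ stays in $B_\gamma$.
\end{lem}

\begin{proof}
Otherwise, after translating, we find $\sigma_n\in\cS_{1/n}$ and full $\sigma_n$-solutions $u_n$ in $B_{\delta_0}$ with $\dist(u_n(0),K)>\gamma$. Since $\sigma_n\to\bar\sigma$, Corollary \ref{fulllimit} yields a full solution $u$ of $\pi$ in $B_{\delta_0}$ with $u(0)\notin K$. This is impossible, because $K$ is the largest invariant set in $B_{\delta_0}$.
\end{proof}

The following is our main result. Its proof uses the same homotopy as \cite{Ward,P05}.

\begin{thm}\label{main}
Let $\bar\sigma$ be a time-independent symbol satisfying {\bf(H1)}--{\bf(H3)}, and let $K$ be a nonempty isolated invariant set of $\pi$ whose index is defined. For every sufficiently small $\delta>0$ there is $\epsilon>0$ with the following properties.
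\begin{enumerate}
\item Let $\Sigma\subset\cS_\epsilon$ be nonempty, compact and translation invariant, and let $\lambda\in[0,1]$. Then $\Sigma\times B_\delta$ is a strongly admissible isolating neighborhood for $P_\lambda$, and the largest invariant set $K_\lambda$ in it has index
$$h(P_\lambda,K_\lambda)=\Sigma^+\land h(\pi,K).$$
This index is nontrivial if $h(\pi,K)\ne\underline0$.
\item If $h(\pi,K)\ne\underline0$, then for every $\sigma\in\cS_\epsilon$ there is a full $\sigma$-solution with values in $B_\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta\le\delta_0$, and let $\epsilon_1$ be given by Lemma \ref{near} for $\gamma=\delta/2$. We prove (1) for $\epsilon_1$, and then (2) for $\epsilon:=\epsilon_1/2$.

(1) By convexity, $\sigma_\lambda\in\cS_{\epsilon_1}$ for all $\sigma\in\Sigma$. So $K_\lambda\subset\Sigma\times B_{\delta/2}$, and $\Sigma\times B_\delta$ is isolating. No solution blows up in it, by Corollary \ref{local}.

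Let $\lambda_n\in[0,1]$ and $t_n\to\infty$, and suppose that the $P_{\lambda_n}$-orbit of $(\sigma_n,y_n)$ stays in $\Sigma\times B_\delta$ during $[0,t_n]$. We may assume that $\lambda_n$ and $\vartheta_{t_n}\sigma_n$ converge. The second components of these orbits, shifted to $[-t_n,0]$, are solutions for the convergent sequence of symbols $(\vartheta_{t_n}\sigma_n)_{\lambda_n}$. By Theorem \ref{compact}, their endpoints have a convergent subsequence. Thus $\Sigma\times B_\delta$ is $\{P_{\lambda_n}\}$-admissible, and the continuation principle gives $h(P_\lambda,K_\lambda)=h(P_0,K_0)$.

Now $P_0=\vartheta\times\pi$ and $K_0=\Sigma\times K$. The index of $\Sigma$ for the flow $\vartheta$ on $\Sigma$ is $\Sigma^+$, so the formula follows from the product formula. Every pointed space $Y$ is a retract of its smash product with $\Sigma\,\dot\cup\,\{*\}$. If that product is contractible, then so is $Y$. This proves the last assertion.

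(2) Let $\sigma\in\cS_\epsilon$, and let $\sigma_n$ be the $2n$-periodic symbol which agrees with $\sigma$ on $[-n,n)$. An interval of length at most $1$ meets at most two periods, so $\sigma_n\in\cS_{\epsilon_1}$. The translates of $\sigma_n$ form a compact invariant set, being a continuous image of a circle. By (1), the corresponding set $K_1$ is nonempty. So some translate of $\sigma_n$, and therefore $\sigma_n$ itself, has a full solution $u_n$ in $B_\delta$. On $[-n,n]$ the function $u_n$ is a $\sigma$-solution. Corollary \ref{fulllimit}, applied with the constant sequence of symbols $\sigma$, gives a full $\sigma$-solution in $B_\delta$.
\end{proof}

We return to equation (\ref{osc}). Its symbol is $\sigma(\omega\,\cdot)$, where $\sigma=(a,f,g)$ and $F=f+g$. We assume that $\sigma$ has the uniform mean $\bar\sigma$:
\begin{itemize}
\item[\bf(M)] $\displaystyle\mu(T):=\sup_{s\in\R}\Big|\frac1T\int_s^{s+T}\sigma(t)\,dt-\bar\sigma\Big|_*\to0$ \ {\it as $T\to\infty$.}
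\end{itemize}

\begin{thm}\label{fast}
Assume {\bf(H1)}--{\bf(H3)} and {\bf(M)}. Let $K$ be a nonempty isolated invariant set of the averaged equation (\ref{aver}) whose index is defined. For every sufficiently small $\delta>0$ there is $\bar\omega$ such that the following holds for $\omega>\bar\omega$. If the closure $\Sigma$ in $\cS$ of the set of translates of $\sigma(\omega\,\cdot)$ is compact, then the conclusions of Theorem \ref{main}(1) hold for $\Sigma$. Whether or not $\Sigma$ is compact, if $h(\pi,K)\ne\underline0$, then (\ref{osc}) has a full solution with values in $B_\delta$.
\end{thm}

\begin{proof}
For an interval $J$ of length $l\le1$ we have
$$\Big|\int_J(\sigma(\omega t)-\bar\sigma)\,dt\Big|_*\le l\mu(\omega l)\le\max\Big\{6L\omega^{-1/2},\ \sup_{T\ge\sqrt\omega}\mu(T)\Big\}.$$
So $\sigma(\omega\,\cdot)\in\cS_\epsilon$, and hence $\Sigma\subset\cS_\epsilon$, for all large $\omega$. Apply Theorem \ref{main}.
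\end{proof}

\begin{rem}
The equations of \cite{P05} satisfy {\bf(H1)}--{\bf(H3)} with $m=1$ and $p=N/(N-2)$. Their symbols are almost-periodic in a norm that dominates $|\cdot|_*$. Such symbols satisfy {\bf(M)} and have compact minimal hulls \cite{LZ}. After rescaling time, the hull is mapped homeomorphically onto our $\Sigma$. Thus Theorem \ref{fast} contains \cite[Theorem 4.5]{P05}.
\end{rem}

\begin{rem}
Admissibility cannot be dropped, even for a globally attracting equilibrium. For the heat equation, $\{0\}$ is the only nonempty bounded invariant set in $H^1$ and attracts every point, but {\bf(C)} fails. Choose real unit vectors $e_n\in L^2$ whose Fourier transforms vanish outside the annuli $2^{-n-1}<|\xi|^2<2^{-n}$. The function
$$g(\tau):=\sum_{n\ge1}n^{-2}\cos(2^{-n}\tau)e_n$$
is almost-periodic with mean zero. By Duhamel's formula, a bounded full solution of $u_t=\Delta u+g(\omega t)$ would satisfy
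$$\hat u(0,\xi)=n^{-2}|\xi|^2(|\xi|^4+4^{-n}\omega^2)^{-1}\hat e_n(\xi)$$
on the $n$-th annulus. Then $\|u(0)\|_{L^2}\ge n^{-2}2^{n-1}/(1+\omega^2)$ for every $n$. So there is no such solution, for any $\omega>0$.
\end{rem}

\section{Recurrent and almost-periodic motions}

A point of a flow is \emph{recurrent}, in the sense of Birkhoff, if the closure of its orbit is compact and minimal \cite{Sell}. We apply this notion to the translation flows on $\cS$ and on $C(\R,H^1)$, the latter with locally uniform convergence. Almost-periodic symbols are recurrent. As in \cite{WYD}, we work in a space of trajectories, so that backward uniqueness is not needed.

\begin{thm}\label{rec}
In Theorem \ref{main}(2), if $\sigma$ is recurrent, then the solution can be chosen to be recurrent. In particular, under the assumptions of Theorem \ref{fast}, if $\sigma$ is recurrent and $h(\pi,K)\ne\underline0$, then (\ref{osc}) has a recurrent solution in $B_\delta$ for every $\omega>\bar\omega$.
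\end{thm}

\begin{proof}
Let $\Sigma\subset\cS_\epsilon$ be the orbit closure of $\sigma$. Let $\mathcal X\subset\Sigma\times C(\R,H^1)$ consist of the pairs $(\sigma',u)$ such that $u$ is a full $\sigma'$-solution in $B_\delta$. This set is translation invariant. It is nonempty by Theorem \ref{main}, and compact by Corollary \ref{fulllimit}. So it contains a compact minimal set $\mathcal M$. Both projections of $\mathcal M$ are compact and minimal, and the first one equals $\Sigma$. Hence $(\sigma,u)\in\mathcal M$ for some $u$, and this $u$ is recurrent. For the last statement, note that $\sigma(\omega\,\cdot)$ is recurrent whenever $\sigma$ is.
\end{proof}

We end with two scalar examples, with $N\ge3$. In both we use
$$\phi(x):=\exp\big(-\sqrt{1+|x|^2}\big),\qquad V:=-\Delta\phi/\phi .$$
Then $V(x)+1=O((1+|x|)^{-1})$, so the essential spectrum of $-\Delta-V$ is $[1,\infty)$. Moreover $(\Delta+V)\phi=0$, and for $w\in H^2$,
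\begin{equation}\label{ground}
\langle(\Delta+V)w,w\rangle=-\int\phi^2|\nabla(w/\phi)|^2\le0 .
\end{equation}

The first example is
\begin{equation}\label{ex1}
u_t=\Delta u+(V(x)+\alpha(\omega t))u-|u|^{4/(N-2)}u+g(\omega t),
\end{equation}
where $\alpha\colon\R\to\R$ and $g\colon\R\to L^2$ are bounded and measurable, with uniform mean zero. The growth is critical, and the equilibrium $0$ of the averaged equation is not hyperbolic. Condition (\ref{diss}) fails as soon as $\alpha$ exceeds $1$ somewhere.

By Theorem \ref{criterion}, $\{0\}$ has a strongly admissible neighborhood. By (\ref{ground}), the $L^2$ norm decreases strictly along solutions of $\pi$ as long as they are nonzero. The largest invariant set in the neighborhood is compact, and by looking at a point of maximal $L^2$ norm in it we see that it equals $\{0\}$. The same monotonicity, together with (\ref{small}) and (\ref{smooth}), shows that $0$ is Lyapunov stable in $H^1$. So $\{0\}$ has a closed positively invariant isolating neighborhood $B$ inside the admissible one. Its index is then represented by $B\,\dot\cup\,\{*\}$, which is not contractible. Consequently, for large $\omega$, equation (\ref{ex1}) has a full solution as close to $0$ as we wish. This solution can be taken recurrent if $(\alpha,g)$ is almost-periodic.

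The second example shows that recurrence is as much as one can expect. A continuous function $u\colon\R\to H^1$ is \emph{almost-automorphic} if every real sequence has a subsequence $(t_n)$ such that, for every $t$, the limit $\tilde u(t):=\lim u(t+t_n)$ exists and $\tilde u(t-t_n)\to u(t)$. Such a function has precompact range, and every almost-periodic function is almost-automorphic.

Linear almost-periodic ordinary differential equations with bounded but no almost-periodic solutions are classical \cite{Zh,Jo,OT}, and our example is of the same kind. What we need in addition is that one equation should work at all frequencies. We achieve this by nested conjugations, reminiscent of those in \cite{AK}.

\begin{thm}\label{noaa}
Let $N\ge3$. There is a smooth function $F$, almost-periodic in time and satisfying (\ref{diss}) and all the other hypotheses of \cite{P05}, with the following properties. The averaged equation of
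\begin{equation}\label{ex2}
u_t=\Delta u+F(\omega t,x,u)
\end{equation}
has a compact isolated invariant set whose index is the pointed $0$-sphere. For every $\omega>0$, equation (\ref{ex2}) has no almost-automorphic solution.
\end{thm}

\begin{proof}
\emph{The coefficients.} Let $\psi$ be smooth, even and supported in $(-\frac12,\frac12)$, with $0\le\psi\le2$ and $\int\psi=1$. Put $\ell_0:=1$ and $\ell_n:=(2n^2+1)\ell_{n-1}$. For $n\ge1$ define
$$\alpha_n(\tau):=\frac1{4n}\sum_{i\in\Z}\sum_{j=1}^{n^2}\big[\psi(\tau-i\ell_n-j\ell_{n-1})-\psi(\tau-i\ell_n+j\ell_{n-1})\big].$$
This function is odd and $\ell_n$-periodic. It has one bump at each integer which is divisible by $\ell_{n-1}$ but not by $\ell_n$. So the $\alpha_n$ have disjoint supports, and $|\alpha_n|\le1/(2n)$. The series
$$\alpha:=\sum_n\alpha_n,\qquad\beta:=\sum_n(-1)^n\alpha_n$$
converge uniformly, together with all their derivatives. Their sums are almost-periodic, have mean zero, and are bounded by $1/2$.

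Let $A_n(\tau):=\int_0^\tau\alpha_n$. This function is even and $\ell_n$-periodic. It is nonnegative, because $\alpha_n\ge0$ on $[0,\ell_n/2]$. It vanishes on $\ell_n\Z+[-\frac12,\frac12]$, and also for $|\tau|\le\ell_{n-1}-\frac12$. Put $A:=\sum A_n$ and $s_n:=n^2\ell_{n-1}<\ell_n$. Then $A_l(s_n)=0$ for $l\ne n$, and
\begin{equation}\label{values}
A(s_n)=A_n(s_n)=\frac{n^2-1/2}{4n}\to\infty,\qquad A(\ell_n)=\frac1{8(n+1)}\to0 .
\end{equation}
Since $s_n$ is a period of $\alpha_l$ for $l<n$, we also have
\begin{equation}\label{almostper}
\sup_\tau|\alpha(\tau+s_n)-\alpha(\tau)|\le1/n,\qquad\sup_\tau|\beta(\tau+s_n)-\beta(\tau)|\le1/n .
\end{equation}

\smallskip
\emph{The equation.} Let $\zeta\colon\R\to\R$ be smooth and odd, with $0\le\zeta'\le1$, $\zeta=0$ on $[-1,1]$, and $\zeta'=1$ outside $[-2,2]$. Set
$$F(\tau,x,u):=V(x)u-\phi(x)\zeta(u/\phi(x))-\alpha(\tau)u+\beta(\tau)\phi(x).$$
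The derivative $F_u$ is bounded, and the time dependence is smooth and almost-periodic. Moreover
$$F(\tau,x,u)u\le-\tfrac14u^2+|V(x)+1|u^2+\tfrac14\phi(x)^2,$$
where $V+1\in L^{N+1}$. So the hypotheses of \cite{P05} hold, with $q_0=2$ in (\ref{diss}).

The mean of $F$ is $\bar F=Vu-\phi\,\zeta(u/\phi)$. It satisfies the same inequality, and $\bar F(x,u)/u\to V(x)-1$ as $|u|\to\infty$. We use a theorem of \cite{P03}, restated as \cite[Theorem 5.6]{P05}. Suppose that $\bar F$ has bounded $u$-derivative, satisfies (\ref{diss}) with $q_0=2$, and has an asymptotic slope $-V_1+V_2$, where $V_1$ is bounded, $\inf V_1>0$, and $V_2\in L^r$ with $N\le r<\infty$. Suppose also that $-\Delta+V_1-V_2$ has trivial kernel and $k$ negative eigenvalues, counted with multiplicity. Then the bounded full orbits form a compact isolated invariant set whose index is the pointed $k$-sphere. In our case $V_1=2$ and $V_2=V+1$. By (\ref{ground}) the operator is bounded below by $1$, so $k=0$.

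\smallskip
\emph{An explicit solution.} Fix $\omega>0$. For $s\ge0$ the affine map
$$\Phi_n^s(z):=(-1)^n+e^{-s/\omega}(z-(-1)^n)$$
takes $[-1,1]$ into itself, and $\Phi_n^0$ is the identity. Define
$$z(\tau):=\big(\Phi_1^{A_1(\tau)}\circ\Phi_2^{A_2(\tau)}\circ\Phi_3^{A_3(\tau)}\circ\cdots\big)(0)\in[-1,1].$$
On a bounded set of times, only finitely many factors differ from the identity.

Let $k$ be an integer divisible by $\ell_{n-1}$ but not by $\ell_n$. On $[k-\frac12,k+\frac12]$, the functions $A_l$ with $l<n$ vanish, and those with $l>n$ are constant. Hence $\omega z'=\alpha_n\cdot((-1)^n-z)=\beta-\alpha z$ on this interval. On $[-\frac12,\frac12]$, the functions $z$, $\alpha$ and $\beta$ all vanish. So $\omega z'=\beta-\alpha z$ on $\R$. Since $|z|\le1$, it follows that $u_*(t):=z(\omega t)\phi$ solves (\ref{ex2}). By (\ref{values}),
$$z(-s_n)=(-1)^n\big(1-e^{-A(s_n)/\omega}\big)=(-1)^n+o(1).$$

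\smallskip
\emph{All bounded solutions.} Let $u$ be any bounded full solution of (\ref{ex2}), and put $w:=u-u_*$. By (\ref{ground}) and the monotonicity of $\zeta$,
$$\frac12\frac d{dt}\|w\|_{L^2}^2\le-\alpha(\omega t)\|w\|_{L^2}^2 .$$
Put $t_n:=s_n/\omega$ and integrate from $-\ell_n/\omega$ to $-t_n$. Using (\ref{values}) and the evenness of $A$, we get
$$\|w(-t_n)\|_{L^2}\le e^{-(A(s_n)-A(\ell_n))/\omega}\sup_t\|w(t)\|_{L^2}\to0 .$$
Thus every bounded full solution satisfies
\begin{equation}\label{forced}
\|u(-t_n)-(-1)^n\phi\|_{L^2}\to0 .
\end{equation}

Now suppose that $u$ is an almost-automorphic solution. Along some sequence of even $n$ we have $u(t+t_n)\to\tilde u(t)$ and $\tilde u(t-t_n)\to u(t)$ for all $t$. By (\ref{almostper}), the translates by $t_n$ of the symbol of (\ref{ex2}) converge to that symbol. Apply Corollary \ref{local}, with $Q$ the closure of $u(\R)$, and Lemma \ref{cont}(2). They show that $\tilde u$ is again a bounded full solution of (\ref{ex2}). So (\ref{forced}) holds for $\tilde u$, and $u(0)=\lim\tilde u(-t_n)=\phi$. The same argument along odd $n$ gives $u(0)=-\phi$, a contradiction.
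\end{proof}

For large $\omega$, equation (\ref{ex2}) does have a recurrent solution, by Theorem \ref{rec}. Theorem \ref{noaa} concerns this particular equation; it does not exclude almost-automorphic solutions of other equations in its hull.

\end{document}
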